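\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Powf}{\mathcal{P}_{\mathsf f}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\cert}{\mathsf{cert}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\fmod}[1]{\ulcorner #1\urcorner}

\title{Optimal Modal Witnesses for Behavioural Inequivalence}
\author{Claude}
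\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of the modal formulae needed to tell apart the states of a finite coalgebra for a set functor. For zippable functors and systems with $n$ states and $m$ transitions, Wißmann, Milius and Schröder compute certificates for all behavioural equivalence classes in quasilinear time, with dag size $\CO(m\log n+n)$. Within the same time bound we obtain a dag with fewer than $6n$ nodes, in which every certificate has the least possible modal depth. We then remove zippability. For every set functor we construct certificates of least depth and dag size $\CO(n\log(2+m/n))$, using $\CO(m\log n+n)$ evaluations of the functor, and we show that this size is optimal. Finally, we classify all set functors by the worst-case tree size of certificates, which is $\Theta(1)$, $\Theta(n)$, $\Theta(n^2)$ or $2^{\Theta(n)}$. Markov chains and real-weighted systems fall into the last case, whatever modalities are allowed. This answers an open problem of the above authors in the negative.
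\end{abstract}

\section{Introduction}

When two states of a finite transition system are not bisimilar, the Hennessy-Milner theorem~\cite{HM85} supplies a reason: a modal formula that is true at one of them and false at the other. For instance, $\Diamond\neg\Diamond\top$ distinguishes a state that can move to a deadlock from a state whose only transition is a loop. Such \emph{distinguishing formulae} are the counterexamples reported by equivalence checkers, so they should be small, shallow and quick to compute. Cleaveland~\cite{Cle91} obtained them in time $\CO(mn)$ on systems with $n$ states and $m$ transitions. The same task arises for automata, Markov chains and weighted systems, all of which are coalgebras for a suitable set functor~$F$~\cite{Rut00}.

Wißmann, Milius and Schröder~\cite{WMS22} solve the problem at this level of generality. For every behavioural equivalence class they construct a \emph{certificate}, a formula whose extension is that class. Their main theorem assumes that $F$ is \emph{zippable} and has a \emph{refinement interface}. It represents all certificates by one dag of size $\CO(m\log n+n)$, computed in time $\CO((m+n)\log n\cdot p)$. The factor $p$ depends on the interface and is constant for transition systems and Markov chains. Written out as trees, their formulae can be exponentially large, and they ask whether subexponential certificates always exist for real-weighted systems~\cite[Section~6.2]{WMS22}.

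The present paper makes three contributions.
\begin{enumerate}
\item Under the same hypotheses and within the same time bound, we compute a dag with fewer than $6n$ nodes. It contains a certificate of least modal depth for every class, and a distinguishing formula of least modal depth for every inequivalent pair (Theorem~\ref{thm:zip}). The linear size comes from an elementary count, which also applies to the original algorithm. Least depth requires a different order of refinement.

\item We drop the hypotheses on $F$. For every set functor we construct such a dag of size $\CO(n\log(2+m/n))$, which is always in $\CO(m+n)$ (Theorem~\ref{thm:all}). For the functor $\Powf\Powf$, this size is necessary throughout the range $2n\le m\le n^2$, even for a single distinguishing formula (Theorem~\ref{thm:daglower}). Here the run time is measured in evaluations of the functor.

\item We answer the question on tree size negatively: there are Markov chains with $9k+3$ states in which some distinguishing formulae need tree size $2^k$, for any choice of modalities (Theorem~\ref{thm:markov}). More generally, we determine the worst-case tree size for every set functor (Theorem~\ref{thm:class}). Apart from trivial cases, it is polynomial if the canonical maps $F(X\times Y)\to FX\times FY$ are injective for finite $X,Y$, and exponential otherwise.
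\end{enumerate}

\subsection*{Related Work}
Our first algorithm uses the refinement step and the modalities of~\cite{WMS22}, which build on~\cite{PT87,WDMS20}. Refining in rounds while omitting a largest block goes back to Cardon and Crochemore~\cite{CC82}. Smetsers, Moerman and Jansen~\cite{SMJ16} use a splitting tree to compute shortest separating words for all pairs of states of a deterministic machine in time $\CO(m\log n)$. Theorem~\ref{thm:zip} is an analogue of their result for branching systems. For labelled transition systems, Martens and Groote~\cite{MG23} compute distinguishing formulae of least depth in polynomial time and show that minimizing size is NP-hard. Partition refinement needs time $\Omega((m+n)\log n)$~\cite{GMV23}, so a faster algorithm would have to use another method.

The refinement phase of our second algorithm is a round-based version of the minimization algorithm of Jacobs and Wißmann~\cite{JW23}, which covers arbitrary functors but does not construct formulae. Other generic constructions of distinguishing formulae, with polynomial bounds, are due to König et al.~\cite{KMS20} and, for behavioural distances, to Forster et al.~\cite{FSWKN26}.

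The exponential lower bound on tree size for transition systems is due to Figueira and Gorín~\cite{FG10}. Like the version of their example in~\cite{WMS22}, our systems are built from layers of three states. The weighted example in~\cite{WMS22} makes one particular algorithm produce exponential output, but admits certificates of linear size. Our Markov chain uses the fact that even and odd permutations have the same marginals. This is a switching component in the sense of discrete tomography, and is related in spirit to the parity gadgets of Cai, Fürer and Immerman~\cite{CFI92}. Upper bounds of order $2^n$ for separating formulae on Kripke structures appear in~\cite{BN25}.

\section{Preliminaries}

We write $1=\{0\}$, $2=\{0,1\}$, $3=\{0,1,2\}$, and $!\colon X\to1$ for the unique map. Logarithms are to base~$2$. The kernel of a map $f$ is $\ker f$, and the quotient map of an equivalence $R$ on $X$ is $[-]_R\colon X\to X/R$. For $S\subseteq B\subseteq X$, the map $\chi_S^B\colon X\to3$ takes the value $2$ on $S$, the value $1$ on $B\setminus S$, and $0$ elsewhere. Run times refer to a random access machine.

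\subsection{Coalgebra}
Fix a set functor $F$. After changing $F$ on the empty set and the empty maps, we may assume that it preserves injections and finite intersections~\cite{Trn71}. We regard $FY$ as a subset of $FX$ when $Y\subseteq X$. For finite $X$, every $t\in FX$ then has a \emph{support} $\supp t$, the least $Y\subseteq X$ with $t\in FY$.

\begin{lemma}\label{lem:supp}
Let $t,t'\in FX$ and $f,g\colon X\to Y$, with $X,Y$ finite.
\begin{enumerate}
\item If $f$ and $g$ agree on $\supp t$, then $Ff(t)=Fg(t)$.
\item $\supp Ff(t)\subseteq f[\supp t]$, with equality if $f$ is injective.
\item If $t\ne t'$ and $f$ is injective on $\supp t\cup\supp t'$, then $Ff(t)\ne Ff(t')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Restrict the maps to the supports, and for (3) use that $F$ preserves injections. For the equality in (2), apply the inclusion to a left inverse of $f$.
\end{proof}

An \emph{$r$-ary operation} is an element $t\in F\{1,\dots,r\}$ with full support. We write $t(x_1,\dots,x_r)$ for its image under $F(i\mapsto x_i)$. The \emph{rank} of $F$ is the supremum of the arities of its operations.

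A \emph{coalgebra} is a map $c\colon C\to FC$; its set $C$ of states is always finite in this paper. Examples are transition systems ($F=\Powf$, finite powerset), deterministic automata ($FX=2\times X^A$), Markov chains with termination ($FX=\Dist X+1$, where $\Dist X$ is the set of finite distributions), and systems weighted in a commutative monoid $M$. For the latter, $FX=M^{(X)}$ consists of the finitely supported maps $X\to M$, and $Ff$ sums over the fibres of~$f$.

A \emph{morphism} $h\colon(C,c)\to(D,d)$ is a map with $d\cdot h=Fh\cdot c$. States are \emph{behaviourally equivalent}, $x\sim y$, if some morphism identifies them. The \emph{successors} of $x$ are the elements of $\supp c(x)$. We put
\[
n=|C|,\qquad m=\sum_{x\in C}|\supp c(x)|,\qquad N=|C/{\sim}|\le n,
\]
and assume $n\ge2$ in complexity bounds. For an equivalence $R$ on $C$, let $R^+=\ker(F[-]_R\cdot c)$. By Lemma~\ref{lem:supp}, any map with kernel $R$ can replace $[-]_R$ here. Kernels of morphisms are exactly the equivalences with $R\subseteq R^+$, and $\sim$ is the greatest of them. Hence the relations
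\[
{\sim_0}=C\times C,\qquad {\sim_{r+1}}=({\sim_r})^+
\]
decrease and reach $\sim$ in fewer than $N$ steps.

A coalgebra is \emph{simple} if $\sim$ is the identity. The quotient of any coalgebra by $\sim$ is simple.

\begin{lemma}\label{lem:extend}
Let $(C,c)$ be simple and let $s\in FC$ lie outside the image of $c$. Adding a new state $z$ with $c(z)=s$ yields a simple coalgebra.
\end{lemma}
\begin{proof}
A morphism $h$ out of the new coalgebra is injective on $C$. If $h(z)=h(x)$ with $x\in C$, then $Fh(s)=Fh(c(x))$. So $s=c(x)$ by Lemma~\ref{lem:supp}(3), a contradiction.
\end{proof}

\subsection{Coalgebraic Logics}
Formulae are built from $\top$, $\neg$, $\wedge$ and modalities, with $\bot$ and $\vee$ as abbreviations. We identify a formula with its truth map $C\to2$. A \emph{$k$-ary modality} $\fmod U$ is given by a set $U\subseteq F(2^k)$, and
\[
x\models\fmod U(\phi_1,\dots,\phi_k)\iff F\langle\phi_1,\dots,\phi_k\rangle(c(x))\in U .
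\]
Every predicate lifting has this form~\cite[Proposition~43]{Sch08}. We allow all of them, so our lower bounds apply to every coalgebraic modal logic. We write $\fmod t$ for $\fmod{\{t\}}$; in particular, every $o\in F1$ gives a nullary modality $\fmod o$. Every $t\in F3$ also gives a binary modality, the \emph{$F3$-modality} of~\cite{WMS22}. If $\delta$ and $\beta$ have extensions $S\subseteq B$, then
\[
x\models\fmod t(\delta,\beta)\iff F\chi_S^B(c(x))=t .
\]

The \emph{depth} of a formula is its nesting depth of modalities. By induction, formulae of depth at most $r$ are invariant under $\sim_r$. The \emph{tree size} $|\phi|$ is the number of nodes in the syntax tree of $\phi$. In a \emph{dag}, subformulae may be shared, and the \emph{dag size} is the number of nodes and edges. As in~\cite{WMS22}, the name of a modality counts as one symbol.

A formula \emph{distinguishes} $x$ from $y$ if it holds at $x$ and fails at $y$. It \emph{separates} $x$ and $y$ if it holds at exactly one of them. It is a \emph{certificate} of $T\subseteq C$ if its extension is $T$.

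\section{Constructing Certificates of Linear Size}

We first describe the object that both of our algorithms compute.

\begin{definition}
The \emph{splitting tree} of $(C,c)$ consists of all blocks of the partitions $C/{\sim_r}$, $r\ge0$, ordered by inclusion. The \emph{level} of a block $T$ is the least $r$ with $T\in C/{\sim_r}$. A \emph{witness dag} is a dag that contains, for every block $T$ of the splitting tree, a certificate $\delta(T)$ whose depth is at most the level of $T$.
\end{definition}

\begin{lemma}
In a witness dag, $\delta(T)$ has least depth among all certificates of $T$. If $x\not\sim y$ and $T$ is the largest block containing $x$ but not $y$, then $\delta(T)$ has least depth among all formulae distinguishing $x$ from $y$.
\end{lemma}
\begin{proof}
If $T$ has level $r>0$, its parent is a $\sim_{r-1}$-class, so formulae of depth less than $r$ are constant on the parent. In the second claim, the parent contains both $x$ and $y$.
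\end{proof}

The leaves of the splitting tree are the behavioural equivalence classes. They need distinct certificates, so every witness dag has at least $N$ nodes.

We recall the two hypotheses of~\cite{WMS22}, which originate in~\cite{WDMS20,WDMS21}. The functor $F$ is \emph{zippable} if all maps
\[
\langle F(A+{!}),F({!}+B)\rangle\colon F(A+B)\to F(A+1)\times F(1+B)
\]
are injective. A \emph{refinement interface} encodes each $c(x)$ by $F!(c(x))$ and a multiset of labelled edges from $x$ to states. In this section, $m$ counts these edges. The interface provides procedures $\mathsf{init}$ and $\mathsf{update}$ such that, for suitable weights $w(B,x)$ and all $S\subseteq B\subseteq C$,
\begin{align}
\mathsf{init}\big(F!(c(x)),\text{labels of all edges of }x\big)&=w(C,x),\notag\\
\mathsf{update}\big(\text{labels of the edges from $x$ to $S$},\,w(B,x)\big)&=\big(w(S,x),\,F\chi_S^B(c(x)),\,w(B\setminus S,x)\big).\label{eq:update}
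\end{align}
It has \emph{factor} $p$ if these procedures take time $\CO((\ell+1)p)$ on $\ell$ labels, and elements of $F1$ and of $F3$ can be compared in a linear order in time $\CO(p)$.

\begin{theorem}\label{thm:zip}
Let $F$ be zippable, with a refinement interface of factor $p$. Then a witness dag with fewer than $6N$ nodes, each of outdegree at most $2$, can be computed in time $\CO((m+n)\log n\cdot p)$. It uses only nullary modalities and $F3$-modalities.
\end{theorem}

\subsection{Refinement in Rounds}
The algorithm maintains two equivalences $P\subseteq Q$, and a certificate $\delta(T)$ for every set $T$ that has ever been a block of $P$. It fixes all splitters of a round in advance, so that a formula is never used as a modal argument in the round that creates it.

\begin{algorithm}\label{alg:zip}
Put $Q={\sim_0}$, $P={\sim_1}$ and $\delta(C)=\top$. For each block $T\ne C$ of $P$, put $\delta(T)=\fmod{F!(c(x))}$, where $x\in T$. While $P\ne Q$, perform the following round.
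\begin{enumerate}
\item For every block $B_0$ of $Q$ that is not a block of $P$, make a list of copies of the $P$-blocks inside $B_0$, omitting one largest block.
\item For every such $B_0$, put $B:=B_0$ and $\beta:=\delta(B_0)$. Then, for each $S$ on the list of $B_0$:
\begin{enumerate}
\item Replace $P$ with $P\cap\ker(F\chi_S^B\cdot c)$. If a block $T$ splits, then give each of its parts $T'$ the certificate
\[
\delta(T')=\delta(T)\wedge\fmod{F\chi_S^B(c(x))}(\delta(S),\beta),\qquad\text{where }x\in T'.
\]
\item Split the block $B$ of $Q$ into $S$ and $B\setminus S$. Put $B:=B\setminus S$ and $\beta:=\beta\wedge\neg\delta(S)$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:zipcorrect}
Algorithm~\ref{alg:zip} maintains $P=Q^+$ and constructs a witness dag with fewer than $6N$ nodes.
\end{lemma}
\begin{proof}
Initially $P=Q^+$. Let $Q'$ arise from $Q$ in step (2b). Write $C/Q'=A+2$, where $A$ is the set of $Q$-blocks other than $B$. Collapsing the second summand turns $[-]_{Q'}$ into $[-]_Q$, and collapsing the first turns it into $\chi_S^B$. So zippability gives
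\[
(Q')^+=Q^+\cap\ker(F\chi_S^B\cdot c),
\]
and the invariant is preserved. Consequently round $r$ starts with $(Q,P)=({\sim_{r-1}},{\sim_r})$ and ends with $(Q,P)=({\sim_r},{\sim_{r+1}})$. In particular $\delta(B_0)$ is defined, and the algorithm stops with $P={\sim}$.

By induction, $\beta$ is a certificate of $B$ and every $\delta(T')$ is a certificate of $T'$. In round $r$, the formulae $\delta(S)$ and $\beta$ are Boolean combinations of certificates created before that round, so they have depth at most $r$. Hence all certificates created in round $r$ have depth at most $r+1$. These include the certificates of all blocks of level $r+1$.

The set $C$ and the sets that are ever blocks of $P$ form a tree under inclusion. It has $N$ leaves, and each inner node has at least two children. So it has at most $2N-2$ nodes besides the root, and each of them costs at most two dag nodes. Step (2b) is executed $N-1$ times and costs two nodes each time. Together with $\top$, this makes at most $6N-5$ nodes.
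\end{proof}

\subsection{Complexity Analysis}
\begin{proof}[Proof of Theorem~\ref{thm:zip}]
It remains to implement the algorithm; we use the weight cells of~\cite{PT87,WDMS20}. The blocks of $P$ are doubly linked lists with size counters. For each state $x$ and each $Q$-block $B$ that receives an edge from $x$, one cell holds $w(B,x)$, and all edges from $x$ to $B$ point to it. Calling $\mathsf{init}$ and sorting by $F!(c(x))$ sets this up within the time bound. The lists in step (1) are read off the splits of the previous round, in constant time per new block and per copied state.

To process $S$, collect the edges into $S$ by source, and call these sources \emph{touched}. For a touched state $x$, one call to $\mathsf{update}$ yields its \emph{value} $F\chi_S^B(c(x))$ and two weights. The weight $w(B\setminus S,x)$ overwrites the old cell, and the edges from $x$ to $S$ are redirected to a new cell holding $w(S,x)$.

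By~\eqref{eq:update}, an untouched state $x$ has the value $F\chi_\emptyset^B(c(x))$. Since $P=Q^+$ and $\chi_\emptyset^B$ factors through $[-]_Q$, the map $F\chi_\emptyset^B\cdot c$ is constant on each $P$-block $T$, say with value $v_T$. So blocks without touched states do not split. For the other blocks, we obtain $v_T$ by calling $\mathsf{update}$ with no labels on the old weight of a touched member. We then only need to move out the touched states whose value differs from $v_T$, grouped by value.

To group them, find a median value with linearly many comparisons~\cite{BFPRT73}, remove the states with that value, and recurse on the smaller and on the larger values. The subproblems at least halve in size. Hence a state that ends up in the part $T'$ takes part in at most $1+\log(|T|/|T'|)$ levels of the recursion. Over the whole run, these logarithms telescope to at most $\log n$ per state.

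All remaining work for $S$ takes time $\CO(p)$ per element of $S$ and per edge into $S$. Since $B\setminus S$ contains the omitted largest block, we have $2|S|\le|B|$. So every state lies in at most $\log n$ of the processed sets $S$, and the bound follows.
\end{proof}

\begin{remark}
For $F=\Powf$, the formula $\fmod t(\delta,\beta)$ is a conjunction of three literals over $\Diamond\delta$, $\Diamond(\beta\wedge\neg\delta)$ and $\Diamond\neg\beta$. For $F=M^{(-)}$, it prescribes the total weight of the transitions into each of the same three sets. Translating into these customary modalities preserves depth and multiplies dag size by a constant. In particular, Hennessy-Milner certificates of least depth and total dag size $\CO(n)$ can be computed in time $\CO((m+n)\log n)$.
\end{remark}

\section{Arbitrary Functors}

We now make no assumption on $F$, and use the input model of~\cite{JW23}. The coalgebra is given by successor lists and a procedure that, for a state $x$ and an array $q$ of $\CO(\log n)$-bit numbers indexed by $C$, returns a canonical code of the \emph{signature} $Fq(c(x))$. Only the entries of $q$ at successors of $x$ matter. The cost of grouping codes by equality is charged to the calls that produce them.

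\begin{theorem}\label{thm:all}
For every set functor, a witness dag of size
\[
\CO\big(N\log(2+m/N)\big)\subseteq\CO\big(n\log(2+m/n)\big)
\]
can be computed deterministically with $\CO(m\log n+n)$ signature calls and $\CO((m+n)\log n)$ further steps. Its modalities have arity at most $\lceil\log N\rceil$ and are given by finite sets, which list $\CO(N\log N)$ elements in total.
\end{theorem}

Without zippability, a split may depend on many blocks at once, and a modality has to see all of them. We therefore number the blocks and pass a short hash of the block number to the modality. The hash must be injective on the relevant blocks, and its bits must be cheap to express while the partition changes. We assume $N\ge2$, as otherwise $\top$ suffices.

\subsection{Computing the Splitting Tree}

\begin{algorithm}\label{alg:all}
Maintain an array $q$ that gives each state the index of its block, initially $0$. In round $r=1,2,\dots$, call a state \emph{dirty} if $r=1$ or one of its successors changed its index in round $r-1$, and \emph{clean} otherwise. In every block with a dirty state, compute the signatures of all dirty states and of one clean state, if there is one. Once this is done for all blocks, split them by signature, keeping the clean states of a block together. A largest part keeps its index, and the other parts receive the next unused indices. Stop when no block splits.
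\end{algorithm}

By induction, round $r$ turns $\ker q={\sim_{r-1}}$ into $\ker q={\sim_r}$. Indeed, clean states in the same block had equal signatures in the previous round, and these have not changed, by Lemma~\ref{lem:supp}(1). So the algorithm computes the splitting tree.

A state changes its index at most $\log n$ times, so states are marked dirty at most $n+m\log n$ times in total. The clean states of a block have to be visited only if their part is not the chosen largest one, and then there are no more of them than dirty states. Thus the algorithm meets the time bounds of Theorem~\ref{thm:all}. We record for each state the indices it has had.

Let $M_0=C$, and for $0<i<N$ let $M_i$ be the block that receives the index $i$ when that index is first used. Put
\[
q_t(x)=\max\{i\le t\mid x\in M_i\}.
\]
For an inner node $T$ of the splitting tree, let $t_T$ be the last index in use before the round that splits $T$. The array in that round is then $q_{t_T}$. Let $T$ have $d_T+1$ children, so that $\sum_T d_T=N-1$.

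We choose a \emph{representative} of each block, from the leaves upwards. For a leaf it is any member. For an inner node it is a representative of a child with the fewest successors. Put
\[
Z_T=\{q_{t_T}(y)\mid y\text{ is a successor of the representative of a child of }T\}.
\]
Among the representatives of the children of $T$, those not passed on to $T$ account for at least half of the total number of successors. Each state fails to be passed on at most once. Therefore
\begin{equation}\label{eq:sumZ}
\textstyle\sum_T|Z_T|\le2m ,
\end{equation}
and all sets $Z_T$ can be computed from the recorded indices in time $\CO((m+n)\log n)$.

\subsection{Hashing Block Indices}
Let $L=\lceil\log N\rceil$ and $\ell_T=\lceil\log(d_T+1)\rceil$. Given maps $g_0,\dots,g_{L-1}$ from natural numbers to $2$, define for $k\le L$
\[
h_k(i)=\big(g_j(\lfloor i/2^j\rfloor)\big)_{j<k}\in2^k .
\]
Bit $j$ of the hash is constant on runs of $2^j$ consecutive indices, and this will make it cheap to express. The form of the hash resembles Owen's nested scrambling~\cite{Owe95}. We choose the $g_j$ by the usual greedy method for large cuts.

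\begin{lemma}\label{lem:hash}
In time $\CO((m+n)\log n)$ one can compute maps $g_j$ and numbers $k_T\le L$ such that $h_{k_T}$ is injective on $Z_T$ for every $T$, and
\[
\textstyle\sum_T\ell_Tk_T=\CO\big(\sum_T\ell_T\log(2+|Z_T|)\big).
\]
\end{lemma}
\begin{proof}
We choose $g_j$ in stage $j=0,\dots,L-1$, always with $g_j(2u)\ne g_j(2u+1)$. Call a pair of distinct elements $i,i'\in Z_T$ \emph{unresolved} at stage $j$ if $h_j(i)=h_j(i')$. If $e$ is the highest binary digit in which $i$ and $i'$ differ, then $g_e$ resolves the pair. So a pair that is unresolved at stage $j$ has $\lfloor i/2^j\rfloor\ne\lfloor i'/2^j\rfloor$, and no pair is left after the last stage.

At stage $j$, let $a_T$ be the number of unresolved pairs in $Z_T$, and call $T$ \emph{active} if $a_T>0$. Give each of these pairs the weight $\ell_T/2^{\lfloor\log a_T\rfloor}$. An active $T$ thus carries a total weight between $\ell_T$ and $2\ell_T$.

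For $u=0,1,\dots$ in turn, there are two options for $(g_j(2u),g_j(2u+1))$. Consider the unresolved pairs whose larger element $i$ satisfies $\lfloor i/2^{j+1}\rfloor=u$. Given the earlier choices, each of them is resolved by at least one option. We take the option that resolves more weight. In this way, the stage resolves at least half of the total weight.

To evaluate the options, keep two counters for each class of $\ker h_j$ in each $Z_T$, recording how many of its members have so far received the bit $0$ and the bit $1$. After scaling, the weights are integers with $\CO(\log N)$ bits. So a stage takes time $\CO(N+\sum_T|Z_T|)$, and the time bound follows from~\eqref{eq:sumZ}.

Say that an active $T$ \emph{progresses} if the stage resolves at least a quarter of its unresolved pairs. If the progressing nodes carry a fraction $\alpha$ of the total weight, then $\frac12\le\alpha+\frac14(1-\alpha)$, so $\alpha\ge\frac13$. Hence, in each stage,
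\[
\sum_{T\text{ active}}\ell_T\le6\sum_{T\text{ progresses}}\ell_T .
\]
Each $T$ progresses $\CO(\log(2+|Z_T|))$ times. Let $k_T$ be the number of stages in which $T$ is active, and sum over all stages.
\end{proof}

The next lemma expresses the hash bits by a dyadic decomposition in the style of Bentley and Saxe~\cite{BS80}.

\begin{lemma}\label{lem:bits}
Let $\mu_i$ be a certificate of $M_i$ for each $i<N$. With $\CO(N+\sum_Tk_T)$ additional Boolean nodes one obtains, for every $T$, a tuple $\theta_T$ of $k_T$ formulae whose joint truth map is $h_{k_T}\cdot q_{t_T}$. It depends only on $\mu_0,\dots,\mu_{t_T}$.
\end{lemma}
\begin{proof}
Write $\gamma[\rho\mapsto1]=\gamma\vee\rho$ and $\gamma[\rho\mapsto0]=\gamma\wedge\neg\rho$. These formulae overwrite the truth value of $\gamma$ wherever $\rho$ holds. For $j<L$ and $(u+1)2^j\le N$, define
\[
O_{j,u}=\bigvee_{u2^j\le i<(u+1)2^j}\mu_i,\qquad
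G_{j,-1}=\bot,\qquad G_{j,u}=G_{j,u-1}[O_{j,u}\mapsto g_j(u)].
\]
There are at most $2N$ such pairs $(j,u)$. Since we can take $O_{j+1,u}=O_{j,2u}\vee O_{j,2u+1}$, all these formulae together need $\CO(N)$ nodes.

Now fix $T$, and put $t=t_T$, $u_j=\lfloor t/2^j\rfloor$ and $R_j=\bigvee_{u_j2^j\le i\le t}\mu_i$. We have $R_0=\mu_t$. Moreover, $R_{j+1}$ is $R_j$ if $u_j$ is even, and $O_{j,u_j-1}\vee R_j$ if $u_j$ is odd. For $j<k_T$, let the $j$-th component of $\theta_T$ be
\[
G_{j,u_j-1}[R_j\mapsto g_j(u_j)].
\]
This takes $\CO(k_T)$ further nodes and involves only $\mu_i$ with $i\le t$. At a state $x$, the last overwrite that applies belongs to the interval containing $q_t(x)$. So the truth value at $x$ is $g_j(\lfloor q_t(x)/2^j\rfloor)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $\delta(C)=\top$, and treat the inner nodes in the order in which they were split, with $\mu_i=\delta(M_i)$. Let $T$ be split in round $r$ into $T_0,\dots,T_{d_T}$, with representatives $x_0,\dots,x_{d_T}$. The blocks $M_i$ with $i\le t_T$ have level less than $r$. So $\theta_T$ is already available and has depth less than $r$.

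The map $Fq_{t_T}\cdot c$ is constant on each $T_i$. Its values on $T_0,\dots,T_{d_T}$ are distinct and have supports in $Z_T$. By Lemmas~\ref{lem:supp}(3) and~\ref{lem:hash}, the map $F\theta_T\cdot c$ is therefore constant on each $T_i$, with distinct values $s_i=F\theta_T(c(x_i))$. For $b<\ell_T$, put
\[
\lambda_b=\fmod{\{s_i\mid\text{bit $b$ of $i$ is }1\}}(\theta_T).
\]
Let $\delta(T_i)=\delta(T)\wedge\pm\lambda_0\wedge\dots\wedge\pm\lambda_{\ell_T-1}$, where the signs are given by the bits of $i$. This is a certificate of $T_i$ of depth at most $r$. With common prefixes shared, the conjunctions need $\CO(d_T)$ nodes, and the formulae $\lambda_b$ contribute $\ell_Tk_T$ edges.

The dag thus has size $\CO(N+\sum_T\ell_Tk_T)$. We have
\[
\ell_T\log(2+|Z_T|)\le\ell_T\log d_T+\ell_T\log(2+|Z_T|/d_T)=\CO\big(d_T\log(2+|Z_T|/d_T)\big).
\]
By concavity of the logarithm, $\sum_Td_T=N-1$ and~\eqref{eq:sumZ}, these terms sum to $\CO(N\log(2+m/N))$. The function $N\log(2+m/N)$ is increasing in $N$, which gives the bound in terms of $n$.

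Computing the $s_i$ takes at most $2N$ signature calls, and $\CO(\log n)$ steps per successor of $x_i$ to fill in the array. Each $s_i$ is listed at most $\ell_T\le L$ times.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thm:daglower}
Let $n\ge4$ and $2n\le m\le n^2$. There is a $\Powf\Powf$-coalgebra with at most $n$ states and at most $m$ transitions that has two inequivalent states such that every formula separating them has dag size $\Omega(n\log(2+m/n))$.
\end{theorem}
\begin{proof}
Put $d=\max(2,\lfloor m/(2n)\rfloor)$ and $k=\lfloor n/4\rfloor$. Start with states $z_1,\dots,z_d$, where $c(z_1)=\emptyset$ and $c(z_{i+1})=\{\{z_i\}\}$. Let $x_0=z_{d-1}$ and $y_0=z_d$. For $i=1,\dots,k$, add states $x_i,y_i$ with
\[
Z_i=\{z_1,\dots,z_{d-2},x_{i-1},y_{i-1}\},\qquad c(x_i)=\Pow Z_i,\qquad c(y_i)=\Pow Z_i\setminus\{Z_i\}.
\]
There are $d+2k\le n$ states and at most $d+2kd\le m$ transitions. The coalgebra is simple by Lemma~\ref{lem:extend}.

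If a map $f$ identifies distinct $u,v\in Z_i$, then $f[Z_i]=f[Z_i\setminus\{u\}]$, so $\Powf\Powf f$ identifies $c(x_i)$ and $c(y_i)$. Now suppose that a formula separates $x_i$ and $y_i$, where $i\ge1$. Then so does one of its modal subformulae, and the arguments of this subformula are jointly injective on $Z_i$. So there are at least $\log d$ arguments, and one of them separates $x_{i-1}$ and $y_{i-1}$.

Starting from $x_k,y_k$, we find $k$ strictly nested modal subformulae, each with at least $\log d$ outgoing edges. The dag size is therefore at least $k\log d$.
\end{proof}

\section{Worst Case Tree Size of Certificates}

Our lower bounds count occurrences of modal arguments. The \emph{argument tree} of a formula $\phi$ has the root $\phi$, at level $0$. The children of a node $\psi$ are the occurrences of arguments of the outermost modalities in $\psi$. If these children are $\psi_1,\dots,\psi_k$, then the truth value of $\psi$ at $x$ is determined by $F\langle\psi_1,\dots,\psi_k\rangle(c(x))$.

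For a given $\phi$, let $\vartheta_j$ be the joint truth map of all nodes at level $j$, and let ${\equiv_j}=\ker\vartheta_j$. Then
\begin{equation}\label{eq:step}
F\vartheta_{j+1}(c(x))=F\vartheta_{j+1}(c(y))\quad\Longrightarrow\quad x\equiv_jy .
\end{equation}
For a set $A$ of pairwise inequivalent states, let $\sigma(A)$ be the least tree size of a formula that is not constant on $A$.

\begin{lemma}[Doubling]\label{lem:double}
Let $A$ and $A'$ each consist of three pairwise inequivalent states, and let $h\ge1$. Suppose that, for every formula, if two distinct states of $A$ are $\equiv_h$-related, then all states of $A'$ are $\equiv_0$-related. Then $\sigma(A')\ge2\sigma(A)$.
\end{lemma}
\begin{proof}
If $\phi$ is not constant on $A'$, then $\vartheta_h$ is injective on $A$. A single formula cannot be injective on three states, so at least two nodes at level $h$ are not constant on $A$. They occupy disjoint parts of the syntax tree of $\phi$.
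\end{proof}

\subsection{Weighted Systems}

\begin{theorem}\label{thm:markov}
For every $k$, there is an acyclic Markov chain with $9k+3$ states and outdegree at most $6$ that has two inequivalent states such that every formula separating them has tree size at least $2^k$. The same holds for the chain viewed as an $\R^{(-)}$-coalgebra.
\end{theorem}
\begin{proof}
The states are $a_l^i$ for $0\le l\le k$ and $i\in3$, and $b_l^\pi$ for $0\le l<k$ and $\pi$ a permutation of the set $3$. The state $a_0^0$ is terminal. With probability $1$, the state $a_0^1$ moves to $a_0^0$, and $a_0^2$ moves to $a_0^1$. The other transition probabilities are
\[
c(b_l^\pi)(a_l^i)=\frac{\pi(i)}3,\qquad c(a_{l+1}^i)(b_l^\pi)=\frac{1+(i-1)\sgn\pi}6 .
\]
The chain is acyclic and $c$ is injective, so the chain is simple by Lemma~\ref{lem:extend}. Put $A_l=\{a_l^0,a_l^1,a_l^2\}$.

Suppose that $a_l^i\equiv_2a_l^{i'}$ with $i\ne i'$, and let $\tau$ transpose $i$ and $i'$. For every $\pi$, the states $b_l^\pi$ and $b_l^{\pi\tau}$ give the same probability to each $\equiv_2$-class. So $b_l^\pi\equiv_1b_l^{\pi\tau}$ by~\eqref{eq:step}. Hence each $\equiv_1$-class $E$ of the six states $b_l^\pi$ contains equally many even and odd permutations. All three states of $A_{l+1}$ thus give probability $|E|/6$ to $E$, and they are $\equiv_0$-related by~\eqref{eq:step}.

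Lemma~\ref{lem:double} now gives $\sigma(A_{l+1})\ge2\sigma(A_l)$, so $\sigma(A_k)\ge2^k$.
\end{proof}

In particular, every certificate of $a_k^0$ has tree size at least $2^{(n-3)/9}$. This settles the open problem of~\cite[Section~6.2]{WMS22}.

\subsection{A Classification of Set Functors}
Consider all $F$-coalgebras with at most $n$ states. Let $\cert_F(n)$ be the worst-case tree size of a smallest certificate of a behavioural equivalence class. Let $\dist_F(n)$ be the worst-case tree size of a smallest distinguishing formula for an inequivalent pair. Clearly $\dist_F(n)\le\cert_F(n)$.

\begin{definition}
The functor $F$ is \emph{trivial} if it has rank $0$, or if the number of behavioural equivalence classes in finite $F$-coalgebras is bounded. It \emph{preserves monic pairs} if $\langle F\pi_1,F\pi_2\rangle\colon F(X\times Y)\to FX\times FY$ is injective for all finite $X,Y$.
\end{definition}

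Conditions of the second kind go back to Trnková's study of subdirect products~\cite{Trn69}. Every functor of rank at most $1$ preserves monic pairs. This follows from Lemma~\ref{lem:supp}(3), because on any set of at most two elements of $X\times Y$ one of the projections is injective.

\begin{theorem}\label{thm:class}
If $F$ is trivial, then $\cert_F$ is bounded. Every nontrivial set functor falls under exactly one row of the following table.
\begin{center}
\begin{tabular}{lll}
\toprule
& $\dist_F(n)$ & $\cert_F(n)$\\
\midrule
$F$ has rank $1$ & $\Theta(n)$ & $\Theta(n)$\\
$F$ has rank at least $2$ and preserves monic pairs & $\Theta(n)$ & $\Theta(n^2)$\\
$F$ does not preserve monic pairs & $2^{\Theta(n)}$ & $2^{\Theta(n)}$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

Deterministic automata belong to the first row for a one-letter alphabet, and to the second row for larger alphabets. Weighted systems belong to the last row, whether or not the weights are cancellative:

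\begin{corollary}
For every commutative monoid $M\ne\{0\}$, both $\dist_{M^{(-)}}(n)$ and $\cert_{M^{(-)}}(n)$ are $2^{\Theta(n)}$.
\end{corollary}
\begin{proof}
Take $a\ne0$ in $M$. Finite paths with all weights equal to $a$ are simple by Lemma~\ref{lem:extend}, so the functor is nontrivial. Putting weight $a$ on $(0,0)$ and $(1,1)$, or on $(0,1)$ and $(1,0)$, gives distinct elements of $M^{(2\times2)}$ with the same projections.
\end{proof}

Theorem~\ref{thm:class} follows from Lemmas~\ref{lem:upper}, \ref{lem:exp} and~\ref{lem:poly} below.

\begin{lemma}\label{lem:upper}
The upper bounds in Theorem~\ref{thm:class} hold.
\end{lemma}
\begin{proof}
We construct formulae $\psi_1,\psi_2,\dots$ in turn. Let $\theta=\langle\psi_1,\dots,\psi_i\rangle$, where $i\ge0$. If $\ker\theta\ne{\sim}$, then $\ker\theta\not\subseteq(\ker\theta)^+$. So there are $x,y$ with $\theta(x)=\theta(y)$ and $F\theta(c(x))\ne F\theta(c(y))$. The formula
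\[
\psi_{i+1}=\fmod{F\theta(c(x))}(\psi_1,\dots,\psi_i)
\]
separates them. After fewer than $N$ steps we reach $\ker\theta={\sim}$, and every class has a certificate that is a conjunction of literals over the $\psi_i$. Since $|\psi_i|=2^{i-1}$, this certificate has size $\CO(2^N)$. This covers the last row and the case of boundedly many classes. If $F$ has rank $0$, then ${\sim}={\sim_1}$ by Lemma~\ref{lem:supp}(3), and nullary modalities are certificates.

If $F$ preserves monic pairs and $i\ge1$, then $F(2^i)\to(F2)^i$ is injective. So $F\psi_l(c(x))\ne F\psi_l(c(y))$ for some $l\le i$, and we may instead take $\psi_{i+1}=\fmod{F\psi_l(c(x))}(\psi_l)$. Then $|\psi_i|\le i$. This gives distinguishing formulae of size at most $N$ and certificates of size $\CO(N^2)$.

Finally, let $F$ have rank $1$. We show by induction that every $\sim_r$-class has a certificate of size at most $r+1$, starting with $\top$. Given $x$, let $x'$ be its successor, or any state if it has none, and let $\delta$ be such a certificate of $[x']_{\sim_r}$. For any $y$, the successors of $x$ and $y$ lie in $[x']_{\sim_r}$ and at most one further class, and $\delta$ tells these two classes apart. By Lemma~\ref{lem:supp}(3), $\fmod{F\delta(c(x))}(\delta)$ is a certificate of $[x]_{\sim_{r+1}}$.
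\end{proof}

\subsection{The Exponential Case}
A failure to preserve monic pairs yields a gate whose two outputs can be separated only if \emph{both} of its input pairs are separated. To build it, we need to encode tuples of states as single states. Operations of $F$ may degenerate when arguments coincide, so we pad them with constants.

\begin{lemma}\label{lem:exp}
If $F$ is nontrivial and does not preserve monic pairs, then $\dist_F(n)=2^{\Omega(n)}$.
\end{lemma}
\begin{proof}
\emph{Setting.} The rank of $F$ is at least $2$, so fix an operation $t$ of arity $r\ge2$. By nontriviality, there is a simple coalgebra $K$ with distinct states $k_1,\dots,k_r$. Take the disjoint union of $K$ with a coalgebra having at least $|K|+3$ classes, and form its quotient by $\sim$. This is a simple coalgebra $C$ that contains $K$ as a subcoalgebra and has at least three states outside $K$. Call states outside $K$ \emph{free}.

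We extend $C$ step by step. For $s\in FC$, let $\st(s)$ be the state with successor structure $s$, which is added if it does not exist yet. By Lemma~\ref{lem:extend}, the coalgebra stays simple. If $\supp s$ contains a free state, then $\st(s)$ is free. The relations $\equiv_j$ below refer to an arbitrary formula, evaluated in the coalgebra obtained at the end.

\emph{Tuples.} For free states $v,w$, define
\begin{gather*}
u_1(v)=\st\big(t(v,k_1,k_3,\dots,k_r)\big),\qquad u_2(w)=\st\big(t(w,k_2,k_3,\dots,k_r)\big),\\
v*w=\st\big(t(u_1(v),u_2(w),k_3,\dots,k_r)\big).
\end{gather*}
The first two argument lists have no repetitions, so by Lemma~\ref{lem:supp}(2) they are the successor sets of $u_1(v)$ and $u_2(w)$. These two states are therefore free. They determine $v$ and $w$, respectively, and only the first has the successor $k_1$. So the third list has no repetitions either, and $v*w$ is free and determines $(v,w)$. By~\eqref{eq:step},
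\[
v\equiv_{j+2}v'\ \text{ and }\ w\equiv_{j+2}w'\quad\Longrightarrow\quad v*w\equiv_jv'*w' .
\]
Nesting $*$ along a complete binary tree of height $e$ encodes $2^e$-tuples of free states injectively by free states. Tuples that are entrywise $\equiv_{j+2e}$-related have $\equiv_j$-related codes.

\emph{The gate.} Choose distinct $s,s'\in F(X\times Y)$, with $X,Y$ finite, that have the same images under both projections. We may assume that both supports are nonempty. Indeed, by Lemma~\ref{lem:supp}(3) at most one is empty, say that of $s$. In that case, take the two copies of $s'$ on the diagonal summands of $(X+X)\times(Y+Y)$. They have disjoint nonempty supports. Their projections are images of $s$, which agree by Lemma~\ref{lem:supp}(1).

Fix $e$ with $2^e\ge|X|+|Y|$, and put $h=2e+1$. Let $v\ne v'$ and $w\ne w'$ be free states. For $(\xi,\eta)\in X\times Y$, form the following tuple, indexed by $X+Y$ and padded with $v$ to length $2^e$. It has $v'$ at position $\xi$ and $v$ at the other positions in $X$. It has $w'$ at position $\eta$ and $w$ at the other positions in $Y$. Let $\gamma(\xi,\eta)$ be the code of this tuple, and define
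\[
\mathsf{gate}(v,v';w,w')=(z,z'),\qquad\text{where } z=\st(F\gamma(s)),\quad z'=\st(F\gamma(s')).
\]
Since $\gamma$ is injective, $z$ and $z'$ are distinct and free. If $v\equiv_{j+h}v'$, then $\vartheta_{j+1}\cdot\gamma$ factors through the projection to $Y$. If $w\equiv_{j+h}w'$, then it factors through the projection to $X$. In both cases $F(\vartheta_{j+1}\cdot\gamma)$ identifies $s$ and $s'$. So~\eqref{eq:step} yields
\begin{equation}\label{eq:gate}
v\equiv_{j+h}v'\ \text{ or }\ w\equiv_{j+h}w'\quad\Longrightarrow\quad z\equiv_jz' .
\end{equation}

\emph{Doubling.} Given a set $A=\{a_0,a_1,a_2\}$ of three free states, put
\[
(v,v')=\mathsf{gate}(a_0,a_1;a_1,a_2),\quad(w,w')=\mathsf{gate}(a_0,a_2;a_0,a_2),\quad(z,z')=\mathsf{gate}(v,v';w,w').
\]
Then $A'=\{z*z,\ z*z',\ z'*z\}$ is again a set of three free states. If two distinct states of $A$ are $\equiv_{2h+2}$-related, then two applications of~\eqref{eq:gate} give $z\equiv_2z'$, so all states of $A'$ are $\equiv_0$-related. Hence $\sigma(A')\ge2\sigma(A)$ by Lemma~\ref{lem:double}.

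The number of states added in passing from $A$ to $A'$ is bounded by a constant that depends only on $F$. Repeating the step $k$ times gives a coalgebra with $\CO(k)$ states and a triple with $\sigma\ge2^k$.
\end{proof}

\subsection{The Polynomial Cases}
The quadratic lower bound needs some care, because one chain of modalities can inspect many paths of a system at once. We use a random construction to prevent this.

\begin{lemma}\label{lem:poly}
If $F$ is nontrivial and preserves monic pairs, then $\dist_F(n)=\Omega(n)$. If, in addition, $F$ has rank at least $2$, then $\cert_F(n)=\Omega(n^2)$.
\end{lemma}
\begin{proof}
Every operation $t$ is injective in its arguments. To see this, suppose $t(x_1,\dots,x_r)=t(y_1,\dots,y_r)$. Then $t((1,x_1),\dots,(r,x_r))$ and $t((1,y_1),\dots,(r,y_r))$ have the same projections and are therefore equal. Comparing supports gives $x_i=y_i$ for all $i$. Applying this in the quotient by $\sim$, we see that states with structures $t(x_1,\dots,x_r)$ and $t(y_1,\dots,y_r)$ are inequivalent whenever $x_i\not\sim y_i$ for some $i$.

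By nontriviality, $F1$ has two distinct elements. They give two one-state coalgebras, with inequivalent states $p_0$ and $q_0$. For an operation $t$ of positive arity, add states with $c(p_j)=t(p_{j-1},\dots,p_{j-1})$ and $c(q_j)=t(q_{j-1},\dots,q_{j-1})$ for $1\le j\le k$. Then $p_k\not\sim q_k$ but $p_k\sim_kq_k$. So separating these states needs depth greater than $k$, which proves the first claim.

\emph{Construction for the second claim.} Let $t$ have arity at least $2$, and put $b(v,w)=t(v,w,\dots,w)$. Start again from $p_0,q_0$. For $j=1,\dots,3k$, add a pair $p_j,q_j$ of one of four \emph{types}, where $p=p_{j-1}$ and $q=q_{j-1}$:
\[
\begin{array}{c|cccc}
\text{type}&1&2&3&4\\\hline
c(p_j)&b(p,p)&b(p,p)&b(p,p)&b(p,q)\\
c(q_j)&b(q,p)&b(p,q)&b(q,q)&b(q,p)
\end{array}
\]
Then add states $x,y_1,\dots,y_k$ with
\[
c(x)=b(x,p_{3k}),\qquad c(y_1)=b(x,q_{3k}),\qquad c(y_{i+1})=b(y_i,p_{3k}).
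\]
There are $7k+3$ states. By injectivity, $p_j\not\sim q_j$ and $x\not\sim y_i$ for all $i,j$. By induction on $r$, all $p_j$ and $q_j$ with $j\ge r$ are $\sim_r$-equivalent. So every formula that is not constant on $U=\{p_j,q_j\mid j\ge k\}$ has size greater than $k$.

For distinct $i_1,\dots,i_4\in\{1,\dots,k\}$, call $l\in\{k,\dots,2k-1\}$ \emph{mixed} if the four pairs with indices $3k+i_\nu-l$ have four different types. Choose the types independently and uniformly at random. For a fixed quadruple, the expected number of mixed $l$ is $3k/32$, and changing one type changes this number by at most $4$. By McDiarmid's inequality~\cite{McD89}, the number is below $k/16$ with probability $e^{-\Omega(k)}$. For large $k$, we can therefore fix the types so that each of the at most $k^4$ quadruples has at least $k/16$ mixed $l$.

\emph{The lower bound.} Let $\phi$ be a certificate of $[x]_\sim$. If a node of its argument tree separates states with structures $b(v,w)$ and $b(v',w')$, then some child separates $v$ and $v'$, or $w$ and $w'$. Since $\phi$ separates $x$ and $y_i$, we obtain for each $i\le k$ a path $\psi^i_0,\dots,\psi^i_{2k}$ from the root such that
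\[
\psi^i_l\ \text{ separates }p_{3k+i-l}\text{ and }q_{3k+i-l}\qquad(i\le l\le2k).
\]
Each $\psi^i_{2k}$ has size greater than $k$. If no four of these nodes coincide, then $|\phi|\ge k^2/3$.

Otherwise, four indices $i_1,\dots,i_4$ share a path $\psi_0,\dots,\psi_{2k}$. Let $l$ be mixed for them. We claim that $\psi_l$ has a child other than $\psi_{l+1}$ that is not constant on $U$. Suppose not. Then there is a map $f\colon2\times2\to2$ such that $\psi_l$ has the truth value $f(\psi_{l+1}(v),\psi_{l+1}(w))$ at every state with structure $b(v,w)$, where $v,w\in U$. The formula $\psi_l$ separates a pair of each type, and $\psi_{l+1}$ separates the pair below each of them.

Types 3 and 4 force $f(0,0)\ne f(1,1)$ and $f(0,1)\ne f(1,0)$, so $f$ depends on only one of its arguments. But type 1 forces $f$ to depend on the first argument, and type 2 forces it to depend on the second. This contradiction proves the claim.

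The children found in this way branch off the path at different levels, so they occupy disjoint parts of $\phi$. There are at least $k/16$ of them, each of size greater than $k$. Hence $|\phi|\ge k^2/16$.
\end{proof}

\section{Conclusions and Further Work}

Certificates of least modal depth have optimal dag size $\Theta(n)$ for zippable functors, and can be computed as fast as partition refinement allows when the interface has constant factor. Over all set functors, the optimal worst-case dag size is $\Theta(n\log(2+m/n))$. Sharing of subformulae is indispensable precisely for the nontrivial functors that fail to preserve monic pairs, which include all weighted systems with a nonzero weight.

Two questions remain. First, Theorem~\ref{thm:all} bounds the number of signature calls. If a call takes time linear in the number of successors, this gives quasilinear run time for bounded outdegree, but not in general. The same limitation applies to minimization alone~\cite{JW23}. Second, we have not determined the base of the exponential growth. For $\R^{(-)}$, our bounds place it between $2^{1/9}$ and $2$.

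\begin{thebibliography}{WDMS21}\small

\bibitem[BFP$^+$73]{BFPRT73} M.~Blum, R.~Floyd, V.~Pratt, R.~Rivest, and R.~Tarjan. Time bounds for selection. \emph{J.~Comput. Syst. Sci.}, 7(4):448--461, 1973.

\bibitem[BN25]{BN25} B.~Bordais and D.~Neider. A framework for computing upper bounds in passive learning settings. arXiv:2504.03517, 2025.

\bibitem[BS80]{BS80} J.~Bentley and J.~Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J.~Algorithms}, 1(4):301--358, 1980.

\bibitem[CC82]{CC82} A.~Cardon and M.~Crochemore. Partitioning a graph in $O(|A|\log_2|V|)$. \emph{Theor. Comput. Sci.}, 19:85--98, 1982.

\bibitem[CFI92]{CFI92} J.-Y.~Cai, M.~Fürer, and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica}, 12(4):389--410, 1992.

\bibitem[Cle91]{Cle91} R.~Cleaveland. On automatically explaining bisimulation inequivalence. In \emph{Computer-Aided Verification}, pages 364--372. Springer, 1991.

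\bibitem[FG10]{FG10} S.~Figueira and D.~Gorín. On the size of shortest modal descriptions. In \emph{Advances in Modal Logic 8}, pages 120--139, 2010.

\bibitem[FSW$^+$26]{FSWKN26} J.~Forster, L.~Schröder, P.~Wild, B.~König, and P.~Nora. Computing distinguishing formulae for threshold-based behavioural distances. arXiv:2602.12084, 2026.

\bibitem[GMV23]{GMV23} J.~F.~Groote, J.~Martens, and E.~de~Vink. Lowerbounds for bisimulation by partition refinement. \emph{Log. Methods Comput. Sci.}, 19(2:10), 2023.

\bibitem[HM85]{HM85} M.~Hennessy and R.~Milner. Algebraic laws for nondeterminism and concurrency. \emph{J.~ACM}, 32(1):137--161, 1985.

\bibitem[JW23]{JW23} J.~Jacobs and T.~Wißmann. Fast coalgebraic bisimilarity minimization. \emph{Proc. ACM Program. Lang.}, 7(POPL), 2023. arXiv:2204.12368.

\bibitem[KMS20]{KMS20} B.~König, C.~Mika-Michalski, and L.~Schröder. Explaining non-bisimilarity in a coalgebraic approach: Games and distinguishing formulas. In \emph{CMCS 2020}, pages 133--154. Springer, 2020.

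\bibitem[McD89]{McD89} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem[MG23]{MG23} J.~Martens and J.~F.~Groote. Computing minimal distinguishing Hennessy-Milner formulas is NP-hard, but variants are tractable. In \emph{CONCUR 2023}. arXiv:2307.05265.

\bibitem[Owe95]{Owe95} A.~Owen. Randomly permuted $(t,m,s)$-nets and $(t,s)$-sequences. In \emph{Monte Carlo and Quasi-Monte Carlo Methods in Scientific Computing}, pages 299--317. Springer, 1995.

\bibitem[PT87]{PT87} R.~Paige and R.~Tarjan. Three partition refinement algorithms. \emph{SIAM J.~Comput.}, 16(6):973--989, 1987.

\bibitem[Rut00]{Rut00} J.~Rutten. Universal coalgebra: a theory of systems. \emph{Theor. Comput. Sci.}, 249:3--80, 2000.

\bibitem[Sch08]{Sch08} L.~Schröder. Expressivity of coalgebraic modal logic: The limits and beyond. \emph{Theor. Comput. Sci.}, 390:230--247, 2008.

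\bibitem[SMJ16]{SMJ16} R.~Smetsers, J.~Moerman, and D.~Jansen. Minimal separating sequences for all pairs of states. In \emph{LATA 2016}. Springer, 2016.

\bibitem[Trn69]{Trn69} V.~Trnková. Some properties of set functors. \emph{Comment. Math. Univ. Carolin.}, 10(2):323--352, 1969.

\bibitem[Trn71]{Trn71} V.~Trnková. On descriptive classification of set-functors I. \emph{Comment. Math. Univ. Carolin.}, 12(1):143--174, 1971.

\bibitem[WDMS20]{WDMS20} T.~Wißmann, U.~Dorsch, S.~Milius, and L.~Schröder. Efficient and modular coalgebraic partition refinement. \emph{Log. Methods Comput. Sci.}, 16(1:8), 2020.

\bibitem[WDMS21]{WDMS21} T.~Wißmann, H.-P.~Deifel, S.~Milius, and L.~Schröder. From generic partition refinement to weighted tree automata minimization. \emph{Form. Asp. Comput.}, 33:695--727, 2021.

\bibitem[WMS22]{WMS22} T.~Wißmann, S.~Milius, and L.~Schröder. Quasilinear-time computation of generic modal witnesses for behavioural inequivalence. \emph{Log. Methods Comput. Sci.}, 18(4:6), 2022. arXiv:2203.11175.

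\end{thebibliography}
\end{document}
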